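\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\DCPO}{\mathsf{DCPO}_\bot}
\newcommand{\coalg}[1]{\mathsf{coalg}(#1)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ntr}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tail}{\mathit{tl}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\nil}{\mathsf{0}}
\newcommand{\str}{\mathit{str}}
\newcommand{\sem}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Distributive Laws for Specifications with Negative Premises}
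\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bialgebraic semantics of Turi and Plotkin, a compositional language is described by a distributive law of a monad over a comonad. The generic formats known to induce such laws exclude lookahead, or complex conclusions, or negative premises. We introduce \emph{abstract ntyft}, a format that allows all three and is parametric in the type of behaviour. For labelled transition systems it is exactly the pure ntyft format. We prove that every abstract ntyft specification induces a canonical distributive law for three-valued behaviour, and an ordinary one if it has a unique stable model over every coalgebra. We also determine how hard it is to tell whether a finite specification extends to a distributive law: the problem is $\Sigma^2_1$-complete, already with a single negative premise. In particular, there is a finite set of GSOS and coGSOS rules that extends to a distributive law if and only if the continuum hypothesis holds.
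\end{abstract}

\section{Introduction}

A rule format in structural operational semantics restricts the shape of rules so that the specified language is compositional. For labelled transition systems, one of the most liberal formats is \emph{ntyft/ntyxt}~\cite{Gr93}. It allows lookahead, negative premises, and complex terms in premises as well as in conclusions. Bisimilarity is a congruence for every specification in this format that is \emph{complete}, meaning that its well-founded semantics is two-valued~\cite{BG96,FG96}.

Turi and Plotkin~\cite{TP97} explained compositionality in a way that does not depend on the kind of system. Syntax and behaviour are given by functors $\Sigma$ and $B$, and the semantics by a \emph{distributive law} of the free monad on $\Sigma$ over the cofree comonad on $B$. They obtained such laws from two formats: abstract GSOS, which has complex conclusions but no lookahead, and coGSOS, which has lookahead but only flat conclusions. They left open the problem of finding a format for distributive laws in general.

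The difficulty is visible in three rules, each of which is GSOS or coGSOS:
\begin{equation}\label{eq:intro}
\frac{}{k \tr{a} \neg\tl(k)}
\qquad
\frac{x \tr{a} y \qquad y \tr{b} z}{\tl(x) \tr{b} \nil}
\qquad
\frac{x \ntr{b}}{\neg x \tr{b} \nil}
\end{equation}
The term $\neg\tl(k)$ has a $b$-transition if and only if it has none, so there is no model and no distributive law. Klin and Nachy\l{}a~\cite{KN14} proved that it is undecidable whether such a mixture of rules extends to a distributive law. Rot~\cite{Rot17} proved that, for suitable ordered functors, a law always exists if the specification is \emph{monotone}, that is, free of negative premises. This leaves two questions. Is there a generic theory that covers negative premises, as the classical one does? And could some undecidable criterion, such as completeness, or a translation into some other format, account for all specifications that extend to a distributive law? We answer the first question positively and the second negatively.

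For the first, we define \emph{abstract ntyft specifications}, for any functor $B$ with an order in which least fixed points exist. Monotone specifications are a special case, and for labelled transition systems the abstract specifications are exactly those given by pure ntyft rules (Proposition~\ref{prop:lts}). Our main result, Theorem~\ref{thm:wf}, is that the well-founded semantics of \emph{every} abstract ntyft specification lifts the free monad to coalgebras for $B\times B$. The two components record certain and possible behaviour. The paradox in~\eqref{eq:intro} thus disappears once the type of behaviour is adjusted, and we obtain the ntyft congruence theorem for all these functors at once. Theorem~\ref{thm:stable} gives a lifting for $B$ itself whenever there is exactly one stable model over every coalgebra, a condition weaker than completeness over every coalgebra. As an instance we give a format for weighted systems with lookahead and negative dependence on weights.

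For the second, Theorem~\ref{thm:hard} shows that the existence of a distributive law extending a finite specification is complete for $\Sigma^2_1$, the existential sentences of third-order arithmetic. One negative premise and one rule with lookahead suffice. Hence there is a finite specification for which the question is independent of ZFC. There is another which does extend to a distributive law, although none of its extensions can be presented in any format with countable specifications and a semantics definable in second-order arithmetic.

\paragraph{Related work}
The construction of a lifting as a least fixed point is due to Rot~\cite{Rot17}. Staton~\cite{St08} treats positive tyft/tyxt rules in categorical logic. Neither covers negative premises. Stable models~\cite{GL88} and the alternating fixed point~\cite{VG93} come from logic programming; we use them in the abstract form of~\cite{DMT00}. For labelled transition systems and closed terms, Corollary~\ref{cor:cong} is known~\cite{BG96,FG96,vG17}, and the nested induction in Theorem~\ref{thm:wf} has its origin in those proofs. There is also a dedicated theory for probabilistic systems~\cite{DGL16}. Interpreting rules over arbitrary transition systems is common in bialgebraic semantics, and is studied concretely in~\cite{vG19}. Bol and Groote~\cite{BG96} showed that a unique stable model on closed terms does not guarantee congruence. We have not found Theorem~\ref{thm:stable} in the literature, even for labelled transition systems.

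The undecidability result of~\cite{KN14} is a reduction from the halting problem (see~\cite{KN17} for related results). It rules out decidable criteria, but not semantic criteria or expressively complete formats. Our reduction uses the observation of~\cite{KN14} that lookahead can make a specification underdetermined or contradictory. It also uses an idea of Endrullis, Hendriks and Bakhshi~\cite{EHB12}, who let underspecified stream functions act as Skolem functions, to show that equality in all full models of a system of stream equations is hard for the analytical hierarchy.

\paragraph{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:order} fix the setting. Section~\ref{sec:spec} introduces the format, its instances and its models. The distributive laws are constructed in Section~\ref{sec:dl}. Section~\ref{sec:hard} is about the extension problem.

\paragraph{Notation}
We write $\pow$, $\pow_c$ and $\pow_f$ for the covariant functors of all, countable and finite subsets, and $L$ for a set of labels. Operators of a signature have finite arity. The notation $p\tr{b}$ means that $p$ has some $b$-transition. We work in ZFC.

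\section{Algebras, coalgebras and distributive laws}\label{sec:prelim}

Background for this section can be found in~\cite{Klin11}. Let $\C$ be a category with finite products and binary coproducts, and let $\Sigma$ and $B$ be endofunctors on $\C$. In most examples $\C=\Set$ and $\Sigma$ is given by a signature.

We assume that every object $X$ has a free $\Sigma$-algebra $\iota\colon \Sigma TX\to TX$, with unit $\eta\colon X\to TX$. Then $[\iota,\eta]\colon \Sigma TX+X\to TX$ is an isomorphism. For an algebra $A$ and $s\colon X\to A$, we write $s^\sharp\colon TX\to A$ for the algebra homomorphism with $s^\sharp\circ\eta=s$. This makes $T$ the free monad on $\Sigma$, with $Th=(\eta\circ h)^\sharp$ and $\mu=\id^\sharp$. For a signature, $TX$ is the set of terms over $X$.

The category of coalgebras $c\colon X\to BX$ is denoted by $\coalg{B}$. A \emph{lifting} of the monad $T$ to $\coalg{B}$ assigns to each $c\colon X\to BX$ a coalgebra $\overline c\colon TX\to BTX$, such that
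\begin{enumerate}
\item[(L1)] $\eta$ is a homomorphism from $c$ to $\overline c$;
\item[(L2)] if $s$ is a homomorphism from $c$ to $\overline d$, then $s^\sharp$ is a homomorphism from $\overline c$ to $\overline d$.
\end{enumerate}
Since $s^\sharp=\mu\circ Ts$, this is equivalent to the usual requirement that $\eta$, $\mu$ and $Th$, for homomorphisms $h$, are homomorphisms. If $B$ has a cofree comonad $B^\infty$, then liftings correspond bijectively to distributive laws $TB^\infty\Rightarrow B^\infty T$ of the monad over the comonad~\cite{TP97,Klin11}. We work with liftings, as they make sense whether or not $B^\infty$ exists.

In $\Set$, two states of a coalgebra are \emph{behaviourally equivalent} if some homomorphism identifies them. This relation is the kernel of a single homomorphism, and is preserved by homomorphisms. For labelled transition systems it is bisimilarity. The following is standard.

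\begin{lemma}\label{lm:cong}
Let $\C=\Set$ and let $\Sigma$ be a signature. For any lifting and any coalgebra $c$, behavioural equivalence on $\overline c$ is a congruence.
\end{lemma}
\begin{proof}
Put $m=\overline c$, and let the kernel of the homomorphism $q$ be behavioural equivalence on $m$. If $q(t_i)=q(t_i')$ for all $i$, then the homomorphism $Tq$ identifies the states $\sigma(\eta t_1,\dots,\eta t_n)$ and $\sigma(\eta t'_1,\dots,\eta t'_n)$ of $\overline m$. So their images under the homomorphism $\mu$ from $\overline m$ to $m$ are behaviourally equivalent.
\end{proof}

\section{Ordered functors}\label{sec:order}

We say that $B$ is \emph{$\DCPO$-ordered} if every hom-set $\C(X,BY)$ carries a pointed directed-complete partial order $\sqsubseteq$, such that the maps $f\mapsto Bk\circ f\circ h$ preserve $\bot$ and directed suprema, and copairing is monotone. In $\Set$ we always take the pointwise order. The requirement is then that each $BY$ is a pointed DCPO and each $Bk$ is strict and continuous, as in~\cite{Rot17}. We make no assumption about weak pullbacks or accessibility.

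\begin{example}
The functor $(\pow-)^L$ of labelled transition systems is ordered by inclusion. So is $(\pow G-)^L$ for any $G$, which includes nondeterministic probabilistic systems. Any functor $G+1$ has the flat order. Weighted systems are coalgebras for $(\M-)^L$, where $\M X=[0,\infty]^X$ is ordered pointwise and $\M h$ sums over the fibres of $h$. In nominal sets, the finitely supported powerset functor is an example, because equivariant relations form a complete lattice.
\end{example}

Let $f\colon A\to BA$ and $f'\colon A'\to BA'$ be coalgebras, and $h\colon A\to A'$. We write
\[
f\le_h f' \ \text{ if }\ Bh\circ f\sqsubseteq f'\circ h,
\qquad\qquad
f\ge_h f' \ \text{ if }\ Bh\circ f\sqsupseteq f'\circ h .
\]
Both hold exactly when $h$ is a homomorphism. A \emph{valuation} on $A$ is a map $o\colon A\to B1$. For valuations, $o\le_h o'$ means $o\sqsubseteq o'\circ h$, and $o\ge_h o'$ means $o\sqsupseteq o'\circ h$. Every coalgebra $f$ has a valuation $\widehat f=B{!}\circ f$, and
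\begin{equation}\label{eq:hat}
f\le_h f' \ \text{ implies }\ \widehat f\le_h\widehat{f'},
\qquad\qquad
f\ge_h f' \ \text{ implies }\ \widehat f\ge_h\widehat{f'}.
\end{equation}
In a labelled transition system, $\widehat f(v)$ records which labels are enabled in $v$. In a weighted system it records the total weight of each label.

A monotone map on a pointed DCPO has a least fixed point, reached by transfinite iteration from $\bot$. Hence this fixed point lies in every subset that contains $\bot$ and is closed under the map and under directed suprema. We call this \emph{fixed point induction}. The subsets we use are defined by conditions such as $f\le_k n$ or $m\ge_k f$, with $m,n,k$ fixed. These hold for $f=\bot$ and are closed under directed suprema, so only closure under the map needs checking.

\section{Abstract ntyft specifications}\label{sec:spec}

From now on $B$ is $\DCPO$-ordered. A specification computes the behaviour of operators from a coalgebra, against which positive premises are checked, and a valuation, against which negative premises are checked. Both live on an \emph{algebra}, so that premises may mention complex terms.

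\begin{definition}\label{def:spec}
An \emph{abstract ntyft specification} $\rho$ assigns to every $\Sigma$-algebra $A$, coalgebra $f\colon A\to BA$ and valuation $o\colon A\to B1$ a map $\rho_A(f,o)\colon \Sigma A\to BA$, such that for every algebra homomorphism $h\colon A\to A'$:
\begin{enumerate}
\item[(S1)] if $f\le_h f'$ and $o\ge_h o'$, then $Bh\circ\rho_A(f,o)\sqsubseteq\rho_{A'}(f',o')\circ\Sigma h$;
\item[(S2)] if $f\ge_h f'$ and $o\le_h o'$, then $Bh\circ\rho_A(f,o)\sqsupseteq\rho_{A'}(f',o')\circ\Sigma h$.
\end{enumerate}
\end{definition}

Taking $h=\id$ shows that $\rho_A$ is monotone in $f$ and antitone in $o$.

\begin{example}
Let $\varrho\colon\Sigma B^\infty\Rightarrow BT$ be a monotone biGSOS specification in the sense of~\cite{Rot17}, where $B$ preserves weak pullbacks. Put $\rho_A(f,o)=B(\id_A^\sharp)\circ\varrho_A\circ\Sigma f^\infty$, with $f^\infty\colon A\to B^\infty A$ the coinductive extension of $f$. By~\cite[Lemma~4]{Rot17}, $f\le_h f'$ implies that $B^\infty h\circ f^\infty$ is below $f'^\infty\circ h$ in the similarity order, and dually for $\ge_h$. Monotonicity and naturality of $\varrho$ then give (S1) and (S2).
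\end{example}

\subsection{Concrete rule formats}

Let $\Sigma$ be a signature. A \emph{pure ntyft rule} has the form
\[
\frac{\{t_i\tr{a_i}y_i\}_{i\in I}\qquad\{s_j\ntr{b_j}\}_{j\in J}}{\sigma(x_1,\dots,x_n)\tr{a}t}
\]
where $I,J$ are arbitrary sets, $x_1,\dots,x_n$ and the $y_i$ are distinct variables, the terms $t_i,s_j,t$ contain no other variables, and the relation ``$y_i$ occurs in $t_{i'}$'' is well-founded. GSOS rules are of this form. So are the safe ntree rules that underlie coGSOS, in which all $t_i,s_j$ are variables and $t$ contains at most one operator. On closed terms, general ntyft/ntyxt rules reduce to pure ones~\cite{FG96}.

Let $B=(\pow-)^L$. An assignment $\theta$ of elements of an algebra $A$ to the variables \emph{satisfies} the rule in $(f,o)$ if $\theta y_i\in f(\theta t_i)(a_i)$ and $o(\theta s_j)(b_j)=\emptyset$ for all $i,j$. A class of rules defines $\rho$ by letting $\rho_A(f,o)(\sigma(\vec v))(a)$ consist of all $\theta t$, where $\theta$ satisfies a rule with conclusion $\sigma(\vec x)\tr{a}t$ and $\theta\vec x=\vec v$.

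\begin{proposition}\label{prop:lts}
The abstract ntyft specifications for $(\pow-)^L$ are exactly the families $\rho$ defined by classes of pure ntyft rules.
\end{proposition}
\begin{proof}
Let $\rho$ be defined by rules. Under the hypotheses of (S1), if $\theta$ satisfies a rule then so does $h\circ\theta$. For (S2), let $\theta'$ satisfy a rule in $(f',o')$, with $\theta'\vec x=h\vec v$. We define $\theta$ with $h\circ\theta=\theta'$ and $\theta\vec x=\vec v$ by well-founded recursion. Once $\theta t_i$ is defined, we have $\theta'y_i\in f'(h\theta t_i)(a_i)\subseteq h(f(\theta t_i)(a_i))$, so we can choose a preimage $\theta y_i\in f(\theta t_i)(a_i)$. The negative premises hold because $o\le_h o'$.

Conversely, let $\rho$ be an abstract specification and $v\in\rho_A(f,o)(\sigma(\vec v))(a)$. We build a set $V$ of variables and a homomorphism $h\colon TV\to A$ in $\omega$ stages. Start with variables $x_i$ and $hx_i=v_i$. At each stage, for every term $s$ over the earlier variables, every label $b$ and every $w\in f(hs)(b)$, add a variable $y_{s,b,w}$ with $hy_{s,b,w}=w$, unless it is already there. Let $g(s)(b)$ be the set of all $y_{s,b,w}$, and let $p=o\circ h$. Then $h$ is a coalgebra homomorphism from $g$ to $f$. By (S2) there is a $t\in\rho_{TV}(g,p)(\sigma(\vec x))(a)$ with $ht=v$. Form the pure rule with conclusion $\sigma(\vec x)\tr{a}t$, all premises $s\tr{b}y_{s,b,w}$, and all premises $s\ntr{b}$ for which $p(s)(b)=\emptyset$. It yields $v$, through the assignment $h$. If $\theta\colon TV\to A'$ satisfies it in some $(f',o')$, then $g\le_\theta f'$ and $p\ge_\theta o'$, so $\theta t\in\rho_{A'}(f',o')(\sigma(\theta\vec x))(a)$ by (S1). Hence these rules together define $\rho$.
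\end{proof}

Now let $B=(\M-)^L$, with $0\cdot\infty=0$. A \emph{weighted ntyft rule} has the form
\[
\frac{t_1\tr{a_1}y_1\quad\cdots\quad t_r\tr{a_r}y_r}{\sigma(x_1,\dots,x_n)\tr{a}t}\ \ w(s_1{:}b_1,\dots,s_m{:}b_m)
\]
where the variables are restricted as before, $t_i$ does not contain $y_i,\dots,y_r$, and the \emph{coefficient} $w\colon[0,\infty]^m\to[0,\infty]$ is antitone. The expression $s{:}b$ stands for the total $b$-weight of $s$. An assignment $\theta$ contributes
\[
w\big(o(\theta s_1)(b_1),\dots,o(\theta s_m)(b_m)\big)\cdot\prod_{i=1}^r f(\theta t_i)(a_i)(\theta y_i)
\]
to $\rho_A(f,o)(\sigma(\theta\vec x))(a)(\theta t)$. Contributions are summed over all rules and assignments.

\begin{proposition}
Every set of weighted ntyft rules defines an abstract ntyft specification.
\end{proposition}
\begin{proof}
Since $\M h$ preserves sums, we may consider a single rule. For an assignment $\theta$ of $\vec x,y_1,\dots,y_i$, define $E_i(\theta)\in\M A$ as follows. The element $E_r(\theta)$ is the point mass at $\theta t$ multiplied by the coefficient, and
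\[
E_{i-1}(\theta)=\sum_{v\in A}f(\theta t_i)(a_i)(v)\cdot E_i(\theta[y_i\mapsto v]).
\]
Then $E_0$ is the contribution of the rule. Define $E_i'$ in the same way from $A',f',o'$. Under the hypotheses of (S1) we have $\M h(E_i(\theta))\le E'_i(h\theta)$, by downward induction on $i$. For $i=r$ this holds as $w$ is antitone. For the step, grouping the $v$ by their image $v'$ gives
\[
\M h(E_{i-1}(\theta))\le\sum_{v'\in A'}\M h\big(f(\theta t_i)(a_i)\big)(v')\cdot E_i'((h\theta)[y_i\mapsto v'])\le E'_{i-1}(h\theta).
\]
For (S2), reverse all inequalities.
\end{proof}

\begin{example}\label{ex:weighted}
Synchronisation in PEPA~\cite{Hi96} is the rule that derives $x\bowtie y\tr{a}x'\bowtie y'$ from $x\tr{a}x'$ and $y\tr{a}y'$, with coefficient $1/\max(x{:}a,\,y{:}a)$. The following rules go beyond weighted GSOS~\cite{Klin09}. They eliminate $\tau$-steps, reading their normalised weights as probabilities:
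\[
\frac{x\tr{a}y}{v(x)\tr{\bar a}v(y)}\ [x{:}\tau=0]
\qquad\qquad
\frac{x\tr{\tau}y\qquad v(y)\tr{\bar a}z}{v(x)\tr{\bar a}z}\ \frac{1}{x{:}\tau}
\]
Here $[x{:}\tau=0]$ is $1$ if the total $\tau$-weight of $x$ is zero, and $0$ otherwise.
\end{example}

\subsection{Models}

Fix a specification $\rho$. For a coalgebra $c\colon X\to BX$ and a valuation $o$ on $TX$, define a monotone map $\varphi_{c,o}$ on $\C(TX,BTX)$ by
\[
\varphi_{c,o}(f)\circ\iota=\rho_{TX}(f,o),\qquad\qquad \varphi_{c,o}(f)\circ\eta=B\eta\circ c .
\]
Let $\Gamma_c(o)$ be its least fixed point. It is monotone in $c$ and antitone in $o$. For pure ntyft rules, $\Gamma_c(o)$ consists of the transitions that are provable from those of $c$ and the negative literals that hold in $o$.

\begin{definition}
A coalgebra $m$ on $TX$ is a \emph{supported model} over $c$ if $m=\varphi_{c,\widehat m}(m)$, and a \emph{stable model} over $c$ if $m=\Gamma_c(\widehat m)$.
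\end{definition}

A $(B\times B)$-coalgebra is a pair $c=(c^-,c^+)$ of $B$-coalgebras on one carrier, which we read as certain and possible behaviour. It gives antitone maps
\[
\Gamma^-_c(f)=\Gamma_{c^-}(\widehat f),\qquad\qquad \Gamma^+_c(f)=\Gamma_{c^+}(\widehat f).
\]

\begin{definition}
The \emph{well-founded model} over $c=(c^-,c^+)$ is $W(c)=(l_c,u_c)$, where $l_c$ is the least fixed point of $\Gamma_c^-\circ\Gamma_c^+$ and $u_c=\Gamma^+_c(l_c)$. We identify a $B$-coalgebra $c$ with $(c,c)$, and call $\rho$ \emph{complete over $c$} if $l_c=u_c$.
\end{definition}

Note that $l_c=\Gamma^-_c(u_c)$. For labelled transition systems and $X=\emptyset$, these are the usual notions~\cite{BG96,vG17}. The usual relations between them also hold.

\begin{lemma}\label{lm:basic}
If $c^-\sqsubseteq c^+$ then $l_c\sqsubseteq u_c$. If $\rho$ is complete over a $B$-coalgebra $c$, then $l_c$ is the only stable model over $c$.
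\end{lemma}
\begin{proof}
We omit the subscript $c$. If $c^-\sqsubseteq c^+$ then $\Gamma^-\sqsubseteq\Gamma^+$, so $l\sqsubseteq\Gamma^+(u)$ and $\Gamma^-\Gamma^+(u)\sqsubseteq\Gamma^-(l)\sqsubseteq\Gamma^+(l)=u$. Hence $l\sqsubseteq u$. For the second claim, $l=u$ says that $l$ is stable. Any stable $m$ is a fixed point of $\Gamma^-\Gamma^+$, so $l\sqsubseteq m=\Gamma^+(m)\sqsubseteq\Gamma^+(l)=u$.
\end{proof}

Completeness can be established by stratification, as in~\cite{Gr93}. Let $B=(G-)^L$ on $\Set$, ordered componentwise. Suppose there is an ordinal-valued rank $r$ on $TX\times L$ such that $\rho_{TX}(f,o)(e)(a)$ depends only on the values $f(t)(b)$ with $r(t,b)\le r(\iota e,a)$ and the values $o(t)(b)$ with $r(t,b)<r(\iota e,a)$. Then $\rho$ is complete over every $c$ with carrier $X$. Indeed, if $l_c$ and $u_c$ agree at ranks below $\alpha$, then the iterations defining $\Gamma_c(\widehat{u_c})=l_c$ and $\Gamma_c(\widehat{l_c})=u_c$ agree at ranks up to $\alpha$, stage by stage. For instance, add the rules for $v$ in Example~\ref{ex:weighted} to any rules that have constant coefficients and use no barred labels. The result is stratified by giving barred labels rank $1$ and all others rank $0$.

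\section{Distributive laws for abstract ntyft specifications}\label{sec:dl}

Both theorems of this section rest on one lemma, which compares least fixed points along an arbitrary substitution. Working with substitutions lets us treat functoriality and the multiplication of the monad together.

\begin{lemma}\label{lm:subst}
Let $c$ and $d$ be $B$-coalgebras on $X$ and $Y$, and let $o$ and $p$ be valuations on $TX$ and $TY$. Put $m=\Gamma_c(o)$ and $n=\Gamma_d(p)$. Let $s\colon X\to TY$ and $k=s^\sharp$.
\begin{enumerate}
\item If $c\le_s n$ and $o\ge_k p$, then $m\le_k n$.
\item If $c\ge_s n$ and $o\le_k p$, then $m\ge_k n$.
\end{enumerate}
\end{lemma}
\begin{proof}
An inequality between maps out of $TX$ can be checked after composing with $\eta$ and $\iota$. Recall that $k\circ\eta=s$ and $k\circ\iota=\iota\circ\Sigma k$.

(1) We use fixed point induction for $m$. Suppose $f\le_k n$, and let $f'=\varphi_{c,o}(f)$. Using the hypothesis on $c$, then (S1) and the fact that $n$ is a fixed point,
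\begin{align*}
Bk\circ f'\circ\eta&=Bs\circ c\sqsubseteq n\circ s=n\circ k\circ\eta,\\
Bk\circ f'\circ\iota&=Bk\circ\rho_{TX}(f,o)\sqsubseteq\rho_{TY}(n,p)\circ\Sigma k=n\circ k\circ\iota .
\end{align*}
So $f'\le_k n$.

(2) We use fixed point induction for $n$, on the set of all $g\sqsubseteq n$ with $m\ge_k g$. Take such a $g$, and let $g'=\varphi_{d,p}(g)$. Then $g'\sqsubseteq n$. Using this, and then (S2),
\begin{align*}
g'\circ k\circ\eta&\sqsubseteq n\circ s\sqsubseteq Bs\circ c=Bk\circ m\circ\eta,\\
g'\circ k\circ\iota&=\rho_{TY}(g,p)\circ\Sigma k\sqsubseteq Bk\circ\rho_{TX}(m,o)=Bk\circ m\circ\iota .
\end{align*}
So $m\ge_k g'$.
\end{proof}

A map $h$ between $(B\times B)$-coalgebras $c$ and $d$ is \emph{lax} if $c^-\le_h d^-$ and $c^+\ge_h d^+$. It is \emph{oplax} if $c^-\ge_h d^-$ and $c^+\le_h d^+$. The homomorphisms are the maps that are both lax and oplax.

\begin{theorem}\label{thm:wf}
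For every abstract ntyft specification, $c\mapsto W(c)$ is a lifting of the monad $T$ to $\coalg{B\times B}$. Moreover, if $s$ is lax (respectively oplax) from $c$ to $W(d)$, then $s^\sharp$ is lax (respectively oplax) from $W(c)$ to $W(d)$.
\end{theorem}
\begin{proof}
Condition (L1) holds by the definition of $\varphi$, and (L2) follows from the second statement. Put $k=s^\sharp$. We use~\eqref{eq:hat} without mention.

Let $s$ be lax, so $c^-\le_s l_d$ and $c^+\ge_s u_d$. Suppose $f\le_k l_d$. Since $u_d=\Gamma^+_d(l_d)$, Lemma~\ref{lm:subst}(2) gives
\begin{equation}\label{eq:lax}
\Gamma_c^+(f)\ge_k u_d .
\end{equation}
Since $l_d=\Gamma^-_d(u_d)$, Lemma~\ref{lm:subst}(1) now gives $\Gamma^-_c\Gamma^+_c(f)\le_k l_d$. By fixed point induction, $l_c\le_k l_d$. Then~\eqref{eq:lax} for $f=l_c$ gives $u_c\ge_k u_d$.

Let $s$ be oplax, so $c^-\ge_s l_d$ and $c^+\le_s u_d$. This time we use induction for $l_d$, on the set of all $g\sqsubseteq l_d$ with $l_c\ge_k g$. Take such a $g$, and put $g'=\Gamma^+_d(g)$ and $g''=\Gamma^-_d(g')$. By antitonicity, $g'\sqsupseteq u_d$ and $g''\sqsubseteq l_d$. Hence $c^+\le_s g'$ and $c^-\ge_s g''$. Lemma~\ref{lm:subst}(1) gives
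\begin{equation}\label{eq:oplax}
u_c=\Gamma^+_c(l_c)\le_k g',
\end{equation}
and then Lemma~\ref{lm:subst}(2) gives $l_c=\Gamma^-_c(u_c)\ge_k g''$. So $g''$ is in the set, and by induction $l_c\ge_k l_d$. Finally,~\eqref{eq:oplax} for $g=l_d$ gives $u_c\le_k u_d$.
\end{proof}

By Lemma~\ref{lm:basic} the lifting preserves the condition $c^-\sqsubseteq c^+$. For labelled transition systems it therefore restricts to three-valued, or modal, transition systems.

In $\Set$, call a relation $R$ on a $(B\times B)$-coalgebra a \emph{refinement} if it carries a coalgebra for which the projection $\pi_1$ is oplax and $\pi_2$ is lax. This is simulation in the sense of~\cite{HJ04}, for the order that compares certain behaviour by $\sqsubseteq$ and possible behaviour by $\sqsupseteq$. For labelled transition systems it is modal refinement~\cite{LT88}. Unions of refinements are refinements, so there is a greatest one.

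\begin{corollary}\label{cor:cong}
Let $\C=\Set$, let $\Sigma$ be a signature, and let $\rho$ be an abstract ntyft specification.
\begin{enumerate}
\item The greatest refinement on $W(c)$ is closed under the operators of $\Sigma$.
\item If $\rho$ is complete over $c$, then behavioural equivalence on the $B$-coalgebra $l_c$ is a congruence.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $R$ be a refinement on $W(c)$, with coalgebra $r$. By Theorem~\ref{thm:wf}, $\pi_1^\sharp$ is oplax and $\pi_2^\sharp$ is lax from $W(r)$ to $W(c)$. The image $R'$ of $\langle\pi_1^\sharp,\pi_2^\sharp\rangle$ is the closure of $R$ under the operators. If $j$ is a section of the surjection $e\colon TR\to R'$, then $(Be\times Be)\circ W(r)\circ j$ makes $R'$ a refinement.

(2) The coalgebras $l_c$ and $(l_c,l_c)$ have the same behavioural equivalence, so Lemma~\ref{lm:cong} applies.
\end{proof}

For closed terms, the second part asks only for completeness over $\emptyset$. It cannot be obtained from a law for $B$ itself.

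\begin{example}
Take a constant $\nil$, and a unary operator $\sigma$ with one rule, which derives $\sigma(x)\tr{a}y$ from $x\tr{b}y$ and $\sigma(x)\ntr{a}$. No closed term has a $b$-transition, so the specification is complete over $\emptyset$. Over a system that has a $b$-transition, there is not even a supported model.
\end{example}

We turn to liftings for $B$ itself.

\begin{theorem}\label{thm:stable}
Suppose an abstract ntyft specification has exactly one stable model $\overline c$ over every $B$-coalgebra $c$. Then $c\mapsto\overline c$ is a lifting of the monad $T$ to $\coalg{B}$.
\end{theorem}
\begin{proof}
Condition (L1) is clear. Let $s$ be a homomorphism from $c$ to $n=\overline d$, and put $k=s^\sharp$. Define $m=\Gamma_c(\widehat n\circ k)$. Since $n=\Gamma_d(\widehat n)$, both parts of Lemma~\ref{lm:subst} apply, and $k$ is a homomorphism from $m$ to $n$. Therefore $\widehat m=\widehat n\circ k$. So $m$ is stable, and by uniqueness $m=\overline c$.
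\end{proof}

By Lemma~\ref{lm:basic} this applies to specifications that are complete over every coalgebra. These include GSOS and safe ntree specifications, by induction on the height of terms (safe ntree transitions do not increase the height). The hypothesis of the theorem is strictly weaker.

\begin{example}
Take constants $p,q$ and the rules
\[
\frac{q\ntr{a}}{p\tr{a}p}\qquad\frac{p\ntr{a}}{q\tr{a}q}\qquad\frac{p\ntr{a}}{p\tr{a}p}
\]
The well-founded model leaves both transitions undetermined. Over every system there is exactly one stable model, in which $p\tr{a}p$ and $q\ntr{a}$. Similarly, consider a constant $k$ with the weighted axiom $k\tr{a}k$ and coefficient $1/(k{:}a)$. The well-founded model only confines the weight to $[0,\infty]$, whereas the unique stable model gives it the value $1$.
\end{example}

\paragraph{Cofree comonads}
If the functor involved has a cofree comonad, the two theorems give distributive laws directly. The functors $(\pow-)^L$ and $(\M-)^L$ have none, but their subfunctors $(\pow_c-)^L$ and $(\M_c-)^L$ do, where $\M_c$ consists of the functions with countable support. As in~\cite{Rot17}, countability of the syntax lets us pass to these.

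\begin{corollary}\label{cor:dl}
Let the signature and $L$ be countable, let $\rho$ be an abstract ntyft specification for $(\pow-)^L$ or $(\M-)^L$, and let $B_c$ be the countably branching subfunctor. Then the well-founded semantics is given by a distributive law of $T$ over $(B_c\times B_c)^\infty$. Under the hypothesis of Theorem~\ref{thm:stable}, the stable semantics is given by a distributive law of $T$ over $B_c^\infty$.
\end{corollary}
\begin{proof}
It suffices to show that the liftings preserve countable branching. If $c$ is countably branching, then every $t\in TX$ lies in $TX_0$ for a countable subcoalgebra $X_0$. The inclusion $TX_0\to TX$ is a homomorphism, so all successors of $t$ lie in the countable set $TX_0$.
\end{proof}

\section{The extension problem}\label{sec:hard}

Theorem~\ref{thm:stable} gives a sufficient condition for the existence of a distributive law. We now show how far any such condition must be from a necessary one.

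In this section $B$ is either $(\pow_f-)^L$ or $(\pow_c-)^L$; the proofs are the same for both. A \emph{finite specification} is a finite set of pure ntyft rules, each with finitely many premises, over a finite signature and a finite $L$. It is \emph{mixed-GSOS}~\cite{KN14} if the rules for each operator are all GSOS or all safe ntree. An \emph{extension} of a finite specification is a lifting of $T$ to $\coalg{B}$ such that every $\overline c$ is a supported model over $c$. For mixed-GSOS specifications, these are the distributive laws that extend the specification in the sense of~\cite[Definition~13]{KN14}. That definition asks for the rules to be obeyed at terms $\sigma(x_1,\dots,x_n)$ with $x_i\in X$, and the other terms follow because $\mu$ is a homomorphism.

A \emph{$\Sigma^2_1$ sentence} has the form $\exists\X\,\chi(\X)$, where $\X$ ranges over subsets of $2^\omega$ and $\chi$ is a formula of second-order arithmetic that may contain atoms $x\in\X$. Relations and functions on $2^\omega$ can be coded by such an $\X$. A problem is \emph{$\Sigma^2_1$-complete} if it is many-one equivalent to the set of true $\Sigma^2_1$ sentences.

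\begin{theorem}\label{thm:hard}
From a $\Sigma^2_1$ sentence $\phi$ one can compute finite mixed-GSOS specifications $R_\phi$ and $R'_\phi$, each with two labels, one negative premise and one rule with lookahead, such that:
\begin{enumerate}
\item $R_\phi$ has an extension if and only if $\phi$ holds;
\item $R'_\phi$ always has an extension, and it is unique if and only if $\phi$ fails.
\end{enumerate}
The problem whether a finite specification has an extension is $\Sigma^2_1$-complete.
\end{theorem}

For countably branching systems the number of negative premises is optimal: without them an extension always exists, by Corollary~\ref{cor:dl} (and, for mixed-GSOS specifications, by~\cite{Rot17}).

\subsection{Stream constraints}

For $z\in2^\omega$, let $\hd(z)$ be the statement $z_0=1$, and let $\tail(z)=z_1z_2\cdots$. A \emph{stream constraint} consists of finitely many function symbols and a formula $\psi(\vec x)$. The formula is built with $\neg$ and $\wedge$ from atoms $\hd(t)$, where $t$ is a term in $\vec x$, $\tail$ and the function symbols. A \emph{solution} interprets each $n$-ary symbol $F$ as an arbitrary function $F^*\colon(2^\omega)^n\to2^\omega$, so that $\psi$ holds for all values of $\vec x$.

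\begin{lemma}\label{lm:nf}
From $\phi=\exists\X\,\chi(\X)$ one can compute a stream constraint, with a unary symbol $F_0$, such that the sets satisfying $\chi$ are exactly the sets $\{z\mid\hd(F_0^*(z))\}$ obtained from solutions.
\end{lemma}
\begin{proof}
First allow quantifiers over $2^\omega$ and additional relation symbols, but no equality. The universal closures of
\[
E(x,x),\qquad\qquad E(x,y)\to\big((\hd\,x\leftrightarrow\hd\,y)\wedge E(\tail\,x,\tail\,y)\big)
\]
hold exactly when $E$ is equality. Then $Z(x):=\neg\hd\,x\wedge E(x,\tail\,x)$ defines $0^\omega$. The axioms
\[
\neg(N(x)\wedge Z(x)),\qquad\qquad N(x)\leftrightarrow(\hd\,x\wedge Z(\tail\,x))\vee(\neg\hd\,x\wedge N(\tail\,x))
\]
hold exactly when $N=\{0^n10^\omega\mid n\in\mathbb N\}$. We identify this set with $\mathbb N$. On it, $\hd$ is the test for zero and $\tail$ is the predecessor of positive numbers. The relation $x_n=1$ is determined, for $n\in N$, by
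\[
I(n,x)\leftrightarrow(\hd\,n\wedge\hd\,x)\vee(\neg\hd\,n\wedge I(\tail\,n,\tail\,x)),
\]
and the graphs of addition and multiplication on $N$ are determined by their usual recursions. So $\chi$ translates into a first-order sentence in these symbols and $\X$. Conjoin it with the axioms, bring the result into prenex form, and eliminate the existential quantifiers by Skolem functions, using the axiom of choice. Finally replace each relation symbol $P$ other than $\hd$ by $\hd(F_P(\cdots))$ for a new symbol $F_P$, and take $F_0=F_\X$.
\end{proof}

\subsection{From constraints to rules}

Fix the constraint $\psi(\vec x)$ obtained from $\phi$. The specification $R_\phi$ has labels $a,b$. Its operators are a constant $\nil$, unary $\tl$ and $\neg$, binary $\wedge$, the function symbols $F$ of the constraint, and an operator $C$ with one argument for each variable in $\vec x$.

For a term $t$ of the constraint, define $t^\circ$ by $x^\circ=x$, $(\tail\,t)^\circ=\tl(t^\circ)$ and $F(\vec t\,)^\circ=\tl(F(\vec t^{\,\circ}))$. Let $e(\vec x)$ be the term obtained from $\neg\psi$ by replacing each atom $\hd(t)$ by $t^\circ$, and reading the connectives as operators. The rules are:
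\begin{gather*}
\frac{x\tr{a}y}{\tl(x)\tr{a}\tl(y)}
\qquad
\frac{x\tr{a}y\quad y\tr{b}z}{\tl(x)\tr{b}\nil}
\qquad
\frac{x\ntr{b}}{\neg x\tr{b}\nil}
\qquad
\frac{x\tr{b}x'\quad y\tr{b}y'}{x\wedge y\tr{b}\nil}
\\[1ex]
\frac{}{F(x_1,\dots,x_n)\tr{a}\tl(F(x_1,\dots,x_n))}
\qquad\qquad
\frac{}{C(\vec x)\tr{a}e(\vec x)\wedge\neg\tl(C(\vec x))}
\end{gather*}
The rules for $\tl$ are safe ntree, and all others are GSOS. The rule for $F$ leaves an arbitrary stream to be chosen. The rule for $C$ reproduces the paradox of~\eqref{eq:intro} wherever the constraint is violated.

Every state $p$ of a transition system determines a stream $\str(p)$, whose $n$-th bit is $1$ iff $p$ can perform $n$ steps labelled $a$ followed by a step labelled $b$. Homomorphisms preserve $\str$. By induction on positions, it is the only function satisfying
\begin{equation}\label{eq:str}
\hd(\str(p))\iff p\tr{b},
\qquad\qquad
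\tail(\str(p))=\bigvee_{p\tr{a}p'}\str(p'),
\end{equation}
where the join is taken bitwise.

\begin{lemma}\label{lm:to}
If the constraint has a solution, then $R_\phi$ has an extension.
\end{lemma}
\begin{proof}
Make $2^\omega$ into an algebra as follows. Interpret $\nil$ and $C(\vec z)$ as $0^\omega$, $\tl$ as $\tail$, $\neg z$ as $(1-z_0)0^\omega$, $z\wedge z'$ as $(z_0z_0')0^\omega$, and $F(\vec z)$ as $0F^*(\vec z)$. Then $t^\circ$ has the same value as $t$ has in the solution, so the first bit of $e(\vec z)$ is always $0$.

Given a system $c$ on $X$, let $\sem{-}=\str^\sharp\colon TX\to2^\omega$. We define $\overline c$. The elements of $X$ keep their transitions. The $a$-transitions of the other terms are given by the rules, by structural recursion. A term $t\notin X$ has the transition $t\tr{b}\nil$ if $\hd\sem{t}$, and no other $b$-transitions. This preserves finite and countable branching.

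We claim that $\sem{-}$ satisfies~\eqref{eq:str} in $\overline c$. The first condition holds by construction. We check the second by structural induction. It is clear for elements of $X$. Terms with outermost operator $\nil$, $\neg$ or $\wedge$ have no $a$-successors, and their tail is $0^\omega$. For $\tl(t)$ we have $\bigvee_{t\tr{a}t'}\tail\sem{t'}=\tail(\tail\sem{t})$ by induction. For $F(\vec t\,)$ it is immediate. The only successor of $C(\vec t\,)$ has value $0^\omega$, since the first bit of $\sem{e(\vec t\,)}$ is $0$. Hence $\sem{-}=\str$ on $\overline c$.

It follows that $\tl(t)\tr{b}\nil$ iff $\str(t)_1=1$, that is, iff $t\tr{a}t'\tr{b}$ for some $t'$. The $b$-transitions for the other operators also agree with the rules, by the definition of the algebra. So $\overline c$ is a supported model, and in particular (L1) holds.

For (L2), let $s$ be a homomorphism from $c$ to $\overline d$. Then $\sem{s(x)}=\str(s(x))=\str(x)$, and so $\sem{s^\sharp t}=\sem{t}$ for all $t$. The homomorphism condition for $s^\sharp$ holds at elements of $X$ by assumption. At other terms it holds for $b$-transitions by the equation just shown, and for $a$-transitions by structural induction.
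\end{proof}

\begin{lemma}\label{lm:from}
Let $c$ be the system on $2^\omega\cup\{*\}$ with transitions $z\tr{a}\tail(z)$, and $z\tr{b}*$ when $\hd(z)$. For every extension of $R_\phi$, the functions $F^*(\vec z)=\str(\tl(F(\vec z)))$, computed in $\overline c$, are a solution of the constraint.
\end{lemma}
\begin{proof}
Write $\sim$ for bisimilarity on $\overline c$, which is a congruence by Lemma~\ref{lm:cong}. Since $\overline c$ is supported, the term $\nil$ has no transitions, and every $b$-transition of a term other than a state of $c$ leads to $\nil$.

Each term $\tl^j(F(\vec z))$ has exactly one $a$-successor, namely $\tl^{j+1}(F(\vec z))$, by induction on $j$. Therefore $\tl(F(\vec z))$ is bisimilar to the state $F^*(\vec z)$ of $c$. Likewise $\tl(z)$ has only the $a$-successor $\tl(\tail\,z)$, and has a $b$-transition iff $z_1=1$, so $\tl(z)\sim\tail(z)$. By congruence and induction on $t$, every term $t^\circ(\vec z)$ is bisimilar to the value of $t(\vec z)$ under the functions $F^*$. By the rules for $\neg$ and $\wedge$, we get $e(\vec z)\tr{b}$ iff $\psi(\vec z)$ fails.

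The term $K=e(\vec z)\wedge\neg\tl(C(\vec z))$ is the only $a$-successor of $C(\vec z)$. Thus $\tl(C(\vec z))\tr{b}$ iff $K\tr{b}$. Consequently $K\tr{b}$ holds iff both $e(\vec z)\tr{b}$ and $K\ntr{b}$. This forces $e(\vec z)\ntr{b}$, so $\psi(\vec z)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Part (1) follows from Lemmas~\ref{lm:nf}, \ref{lm:to} and~\ref{lm:from}.

For (2) we add a switch. The specification $R'_\phi$ has a further constant $S$ and a binary operator $g$, with the rules
\[
\frac{}{S\tr{a}\tl(S)\wedge\tl(S)}
\qquad
\frac{x\tr{a}y}{g(w,x)\tr{a}g(w,y)}
\qquad
\frac{w\tr{b}w'\quad x\tr{b}y}{g(w,x)\tr{b}\nil}
\]
The target of the rule for $F$ becomes $g(\tl(S),\tl(F(x_1,\dots,x_n)))$. In the rule for $C$, the term $e(\vec x)$ becomes $\tl(S)\wedge e(\vec x)$.

Let $\beta\in\{0,1\}$. Modify the algebra of Lemma~\ref{lm:to} by interpreting $S$ as $0\beta0^\omega$, and $g(w,z)$ as $z$ if $\hd(w)$ and as $0^\omega$ otherwise. Interpret $F(\vec z)$ as $0F^*(\vec z)$ if $\beta=1$, and as $0^\omega$ if $\beta=0$. In both cases the tail of $F(\vec z)$ is the value of its successor, and the first bit of $\tl(S)\wedge e(\vec z)$ is $0$. The second condition of~\eqref{eq:str} holds for $S$ directly, and for $g$ as it did for $\tl$. So the proof of Lemma~\ref{lm:to} gives an extension for $\beta=0$ unconditionally, and a different one for $\beta=1$ if $\phi$ holds.

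Conversely, take any extension, and let $\beta=1$ iff $\tl(S)\tr{b}$. This does not depend on $c$, because the inclusion $T\emptyset\to TX$ is a homomorphism. Suppose $\beta=1$. Every term obtained from $F(\vec z)$ by applying $\tl$ and $g(\tl(S),-)$ has exactly one $a$-successor, again of this form. So the proof of Lemma~\ref{lm:from} applies, and $\phi$ holds. Suppose $\beta=0$. In any supported model, $\str$ commutes with $\nil$, $\tl$, $\neg$, $\wedge$ and $g$. Hence, as $\beta=0$, it takes the value $0^\omega$ on $S$ and on all terms $F(\vec t\,)$ and $C(\vec t\,)$. Thus $\str=\sem{-}$ for the algebra with $\beta=0$. This determines the $b$-transitions, and the $a$-transitions are determined by structural recursion. So there is only one extension with $\beta=0$, which proves (2).

It remains to prove the upper bound. Call a system \emph{small} if its carrier is a subset of $\mathbb N$. Small systems, coalgebras on their terms, and substitutions between them are coded by elements of $2^\omega$. So the following is a $\Sigma^2_1$ sentence, computable from the specification: there is a function $c\mapsto\overline c$ on small systems such that each $\overline c$ is a supported model over $c$ with the required branching, and (L2) holds for small $c,d$. An extension restricts to such a function. Conversely, let such a function be given. By (L1) and (L2) it is compatible with homomorphisms, so it transfers along isomorphisms to all countable systems, compatibly with inclusions. Every system $X$ is the directed union of its countable subsystems $X_0$, and $TX$ is the union of the $TX_0$. So the coalgebras on the $TX_0$ combine into a coalgebra on $TX$. It is supported: by purity, a satisfied rule instance with source in $TX_0$ only involves terms of $TX_0$. Condition (L2) holds because any $s\colon X\to TY$ maps $X_0$ into $TY_0$ for some countable subsystem $Y_0$.
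\end{proof}

\subsection{Consequences for rule formats}

\begin{corollary}
There is a finite mixed-GSOS specification that extends to a distributive law if and only if the continuum hypothesis holds. There is another whose extension is unique if and only if the continuum hypothesis fails.
\end{corollary}
\begin{proof}
The continuum hypothesis is equivalent to the existence of a linear order on $2^\omega$ in which every element has countably many predecessors. This is a $\Sigma^2_1$ sentence, since a countable subset of $2^\omega$ can be enumerated by one element of $2^\omega$.
\end{proof}

An undecidable class of specifications may still be captured by a format up to translation. The next corollary excludes this too. Call a lifting \emph{projective} if its restriction to small systems is definable in second-order arithmetic, with parameters from $2^\omega$.

\begin{corollary}\label{cor:proj}
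There is a finite mixed-GSOS specification that has an extension, but no projective extension.
\end{corollary}
\begin{proof}
Let $\chi(\X)$ say that $\X$ satisfies Tarski's clauses for the satisfaction relation of second-order arithmetic. Exactly one set $\X$ does so, and by Tarski's theorem it is not definable in second-order arithmetic, even with parameters. Let $\phi=\exists\X\,\chi(\X)$. Then $R_\phi$ has an extension. By Lemmas~\ref{lm:nf} and~\ref{lm:from}, in every extension we have $z\in\X$ iff $\tl(F_0(z))\tr{b}$. This can be evaluated in the small system with transitions $n+1\tr{a}n+2$ for all $n$, and $n+1\tr{b}0$ when $z_n=1$. Indeed, that system maps homomorphically to the one of Lemma~\ref{lm:from}, sending $1$ to $z$. A projective extension would therefore define $\X$.
\end{proof}

Consider any format whose specifications are countable objects, and whose semantics on countable systems is definable in second-order arithmetic. Countable sets of rules with countably many premises, under the least, well-founded or unique stable semantics, are examples. Such a format presents only projective liftings. So it presents no extension of the specification in Corollary~\ref{cor:proj}, whatever rules are used.

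\section{Future work}

We have shown that the well-founded semantics of negative premises gives a distributive law for all abstract ntyft specifications, and that no definable format of countable specifications accounts for all finite specifications that extend to a law. Corollary~\ref{cor:proj} does not apply to uncountable sets of rules, and we do not have an intrinsic description of the laws that arise from them by Theorem~\ref{thm:stable}. For \emph{unique} extension, Theorem~\ref{thm:hard} gives only a lower bound.

On the concrete side, we proved an exact correspondence between rules and abstract specifications only for labelled transition systems. It would be useful to have one for weighted and nominal systems, and to compare the instance for probabilistic systems with the format of~\cite{DGL16}.

\end{document}
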